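\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dB}{\dot{B}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\|#1\|}

\begin{document}
\title[Sharp well-posedness on half spaces]
{The sharp range of well-posedness for the stationary Navier--Stokes equations on half spaces in critical Besov spaces}
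\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents for which the inhomogeneous Dirichlet problem for the stationary Navier--Stokes equations on $\R^n_+$, $n\geq2$, is well-posed in the scaling critical Besov spaces used by Fujii. Well-posedness extends from his open range to an explicit part of its boundary, and fails in every other case. When the exponents are finite, we also remove the smallness condition from the uniqueness class. The half plane is ill-posed for all exponents, even without external force. We derive this from a cubic equation for the coefficient of the $|x|^{-1}$ term of the flow. The same equation shows that small localized boundary data with zero flux in general admit no solution for which $|x||u(x)|$ is uniformly small.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper concerns the Dirichlet problem for steady incompressible viscous flow in $\R^n_+=\{x=(x',x_n)\ ;\ x'\in\R^{n-1},\ x_n>0\}$ with $n\geq2$:
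\begin{equation}\label{eq:NS}
\begin{cases}
-\Delta u+(u\cdot\nabla)u+\nabla\Pi=\div F, & x\in\R^n_+,\\
\div u=0, & x\in\R^n_+,\\
u(x',0)=a(x'), & x'\in\R^{n-1}.
\end{cases}
\end{equation}
The velocity $u=(u',u_n)$ and the pressure $\Pi$ are unknown, and the boundary velocity $a$ and the matrix field $F$ are given. Our purpose is to give a necessary and sufficient condition for the small data well-posedness of \eqref{eq:NS} in critical Besov spaces. Critical means that the norms are invariant under
\[
u\mapsto\lambda u(\lambda x),\qquad a\mapsto\lambda a(\lambda x'),\qquad F\mapsto\lambda^2F(\lambda x).
\]

On the whole space $\R^n$, $n\geq3$, Chen \cite{Che} constructed small solutions in $L^n$, and Kaneko--Kozono--Shimizu \cite{KKS} proved well-posedness in $\dB^{n/p-1}_{p,r}$ for $p<n$. Tsurumi \cite{Tsu} showed that the solution map is discontinuous if $p>n$, or if $p=n$ and $r>2$. For $p=n$, Li--Yu--Zhu \cite{LYZ} obtained well-posedness when $r=2$ and $n=3,4$, and ill-posedness when $r<n/2$ and $n\geq4$. Fujii \cite{Fuj-nonuniq} recently proved non-uniqueness in Tsurumi's range. On $\R^2$, he proved ill-posedness in $\dB^{2/p-1}_{p,1}$ for $p\leq2$ in \cite{Fuj-plane}, and non-uniqueness in $\dB^0_{2,r}$ for $r>1$ in \cite{Fuj-L2}.

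On the half space, the result closest to ours is Fujii's theorem \cite[Theorem 2.1]{Fuj}. He treats $x_n$ as a time variable and uses an exponent $p$ for $x'$, an exponent $q$ for $x_n$, and a summation index $r$. With $q_*=\max\{2,q\}$, he proves that small data have a unique small solution if
\begin{equation}\label{eq:Fujii}
n\geq3,\qquad (n,q)\neq(3,\infty),\qquad 1\leq p<\frac{q_*}{q_*-1}(n-1).
\end{equation}
In a different framework, Diebou \cite{Die} constructed solutions in tent spaces for $n\geq3$ and small boundary data in a Sobolev space of order $-1/2$. On the half plane, Guillod--Wittwer \cite{GW} constructed solutions near Jeffery--Hamel flows of small flux, under a nonlinear compatibility condition on the data. To our knowledge, no exponent outside \eqref{eq:Fujii} has been decided in the spaces of \cite{Fuj}.

We decide all of them. Well-posedness persists at the endpoint value of $p$ in \eqref{eq:Fujii} exactly when $2<q\leq4$ and $q/2\leq r\leq2$, or when $n=3$, $q\leq2$ and $r=2$. It fails in all remaining cases, including the two excluded families $(n,q)=(3,\infty)$ and $n=2$. In the well-posed range with $q,r<\infty$, we also show that the small solution is unique among solutions of any size.

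Three mechanisms cause the ill-posedness. For large $p$, it is the transfer from high to low frequencies of Bourgain--Pavlovi\'c \cite{BP}. Here we borrow the lacunary sums of \cite{Yon,Tsu}, the multiscale amplitudes of \cite{LYZ}, and the idea from \cite{Fuj-nonuniq} of solving for the correction in a smaller space. When $q\leq2$, the transfer has to take place in a boundary layer. For $(n,q)=(3,\infty)$, we use a two-dimensional resonance of the type found in \cite{Fuj-plane} and switch it on slowly in $\log x_3$. On the half plane, a small flow with zero flux behaves like $A\sin(2\theta)x/|x|^2$, where $\theta$ is the polar angle, and we prove that
\begin{equation}\label{eq:cubic}
\frac{dA}{d\log|x|}=\frac{A^3}{96}+\text{smaller terms}.
\end{equation}
Thus an arbitrarily small amplitude eventually reaches a fixed size. The sign in \eqref{eq:cubic} reflects the subcritical pitchfork bifurcation of Jeffery--Hamel flows, which is known from formal and numerical studies \cite{BDZ,HHH}.

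We write $d=n-1$ and often $t=x_n$. The H\"older conjugate of $q$ is $q'$, and $C,c$ are positive constants whose values may change. Our conventions are $(\div F)_k=\sum_\ell\partial_\ell F_{k\ell}$, $(\nabla u)_{k\ell}=\partial_\ell u_k$, $(u\otimes v)_{k\ell}=u_kv_\ell$ and $\nabla^\perp=(\partial_2,-\partial_1)$.

Section \ref{sec:main} introduces the function spaces and states the theorems. Section \ref{sec:lin} contains the solution formulas and estimates for the Stokes system. The nonlinear estimates and the proofs of the theorems are in Section \ref{sec:pf}.

\section{Main results}\label{sec:main}
We begin with the function spaces. A hat denotes the Fourier transform in $x'\in\R^d$, and the spectrum of a function is the support of this transform. Fix a radial $\varphi_0\in\mathscr S(\R^d)$ with spectrum in $\{1/2\leq|\xi|\leq2\}$ such that $\widehat{\varphi_0}\geq0$ and $\sum_{j\in\mathbb Z}\widehat{\varphi_0}(2^{-j}\xi)=1$ for $\xi\neq0$. Let $\Delta_j$ be the multiplier with symbol $\widehat{\varphi_0}(2^{-j}\xi)$, and let $L^qL^p=L^q_{x_n}(0,\infty;L^p_{x'}(\R^d))$. The Besov and Chemin--Lerner norms (see \cite{BCD}) are
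\[
\n{a}_{\dB^s_{p,r}}=\big\|\{2^{sj}\n{\Delta_ja}_{L^p}\}_j\big\|_{\ell^r},\qquad
\n{f}_{\tL^q\dB^s_{p,r}}=\big\|\{2^{sj}\n{\Delta_jf}_{L^qL^p}\}_j\big\|_{\ell^r}.
\]
The Littlewood--Paley and Minkowski inequalities give
\begin{equation}\label{eq:LP}
\tL^q\dB^0_{p,2}\hookrightarrow L^qL^p\qquad(2\leq p<\infty,\ 2\leq q\leq\infty).
\end{equation}
We abbreviate
\[
X^q_{p,r}=\tL^q\dB^{\frac dp+\frac1q-1}_{p,r},\qquad Y^q_{p,r}=\tL^q\dB^{\frac dp+\frac1q-2}_{p,r}.
\]
These spaces increase with $p$ and $r$ by the Bernstein inequality. For $q\geq2$, we identify $u\in X^q_{p,r}$ with the convergent series $\sum_j\Delta_ju$. The data space and the solution space of \cite{Fuj} are
\[
D=\dB^{\frac dp-1}_{p,r}\times Y^q_{p,r},\qquad S=X^\infty_{p,r}\cap X^{q_*}_{p,r},\qquad q_*=\max\{2,q\}.
\]

Let $\cP[a]+\cG[F]$ be the solution of the Stokes problem, which is written out in Section \ref{sec:lin}. As in \cite{Fuj}, we use the integral form of \eqref{eq:NS}. A \emph{solution} is a field $u=\sum_j\Delta_ju$, uniformly locally square integrable on $\overline{\R^n_+}$, such that
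\begin{equation}\label{eq:int}
u=\cP[a]+\cG[F-u\otimes u]
\end{equation}
holds after application of each $\Delta_j$. We call \eqref{eq:NS} \emph{well-posed from $D$ to $S$} if there are $\delta_0,\eps_0>0$ such that every datum with $\n{(a,F)}_D\leq\delta_0$ has exactly one solution with $\n{u}_S\leq\eps_0$, and this solution depends continuously on the datum. Define
\[
p_c=(n-1)q_*',\qquad
r_c=\begin{cases}n-1&(q\leq2),\\ q/2&(q>2).\end{cases}
\]
Note that $p_c>2$ if and only if $n\geq3$ and $(n,q)\neq(3,\infty)$.

Our first theorem is the complete classification.

\begin{thm}\label{thm:1}
Let $n\geq2$ and $1\leq p,q,r\leq\infty$. Then \eqref{eq:NS} is well-posed from $D$ to $S$ if and only if
\begin{equation}\label{eq:W}
p_c>2\quad\text{and}\quad\Big(\,p<p_c,\quad\text{or}\quad p=p_c\ \text{ and }\ r_c\leq r\leq2\,\Big).
\end{equation}
More precisely, the following statements hold.
\begin{enumerate}
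\item Assume \eqref{eq:W}. There are $\delta_0,\eps_0>0$ such that every datum with $\n{(a,F)}_D\leq\delta_0$ has a solution $u\in S$ which lies in the ball $\n{u}_{X^{q_*}_{p,r}}\leq\eps_0$ and is unique there. The map $(a,F)\mapsto u\in S$ is Lipschitz continuous. If $q,r<\infty$, then $u$ is the only solution in the whole space $X^{q_*}_{p,r}$.
\item Assume that \eqref{eq:W} fails. There is $\eta_0>0$ with the following property. For every $\delta>0$, there is a continuous curve $[0,1]\ni\sigma\mapsto u_\sigma\in S$ of solutions, with data $(a_\sigma,F_\sigma)$, such that
\[
\sup_\sigma\n{(a_\sigma,F_\sigma)}_D\leq\delta,\qquad u_\sigma|_{\sigma=0}=0,\qquad
\big\|u_\sigma|_{\sigma=1}\big\|_{X^\infty_{\infty,r}}\geq\eta_0.
\]
If $q\leq2$ or $n=2$, one can take $F_\sigma=0$.
\end{enumerate}
\end{thm}

\begin{rem}
Several comments are in order.
\begin{enumerate}
\item Statement (2) excludes well-posedness for every choice of $\delta_0$ and $\eps_0$. Indeed, $S\hookrightarrow X^\infty_{\infty,r}$. Hence, for each small $\eta>0$, the curves contain solutions with $\n{u}_S=\eta$ and arbitrarily small data.
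\item For $p<p_c$, existence and uniqueness in the small ball are due to \cite{Fuj}. The new well-posed cases are
\[
n\geq3,\quad 2<q\leq4,\quad p=(n-1)q',\quad q/2\leq r\leq2,
\]
and $n=3$, $q\leq2$, $(p,r)=(4,2)$.
\item For $q\leq2$, the range stays the same if one admits only $F=0$. Thus $\dB^{-1/2}_{4,2}(\R^2)$ is the only space of boundary data in this scale, in any dimension, which has regularity at most $-1/2$ and gives well-posedness. There is no conflict with \cite{Die}, where the solution is measured in another norm.
\item We do not know whether uniqueness without smallness holds for $q=\infty$ or $r=\infty$.
\end{enumerate}
\end{rem}

On the half plane, the obstruction is already present for smooth and rapidly decreasing boundary data.

\begin{thm}\label{thm:2}
Let $n=2$. There is an absolute constant $\eta_1>0$ with the following property. Let $w\in\mathscr S(\R)^2$ satisfy $\int_\R w_2\,dx_1=0$, put $W=\cP[w]$, and assume that
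\begin{equation}\label{eq:generic}
\int_\R w_1\,dx_1\neq0\qquad\text{or}\qquad\int_{\R^2_+}W_1W_2\,dx\neq0.
\end{equation}
Then, for all sufficiently small $\eps>0$, problem \eqref{eq:NS} with $(a,F)=(\eps w,0)$ has no bounded solution such that $|u(x)|\leq\eta_1/|x|$ on $\R^2_+$.
\end{thm}

\begin{rem}
The Stokes flow with the same data satisfies $|\eps W(x)|\leq C\eps/(1+|x|)$. The theorem shows that, at zero flux, small solutions with this decay cannot be constructed without a compatibility condition such as the one in \cite{GW}. It does not exclude solutions with slower decay.
\end{rem}

\section{Linear analysis}\label{sec:lin}
This section deals with the Stokes problem
\begin{equation}\label{eq:St}
-\Delta u+\nabla\Pi=\div F,\qquad\div u=0\quad\text{in }\R^n_+,\qquad u|_{t=0}=a.
\end{equation}

\subsection{The solution operators}
For $\xi\in\R^d\setminus\{0\}$, a vector $b$ and a matrix $M$, put $\Xi=(\xi,\xi_n)$ and
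\begin{align*}
P(\xi,t)b&=e^{-t|\xi|}\Big\{b+t\big(|\xi|b_n-i\xi\cdot b'\big)\Big(-\frac{i\xi}{|\xi|},1\Big)\Big\},\\
E(\xi,t)M&=\frac1{2\pi}\int_\R e^{it\xi_n}\Big(I-\frac{\Xi\otimes\Xi}{|\Xi|^2}\Big)\frac{iM\Xi}{|\Xi|^2}\,d\xi_n,\\
G(\xi;t,s)&=E(\xi,t-s)-P(\xi,t)E(\xi,-s).
\end{align*}
Direct substitution shows that $P(\xi,t)b$ solves the transformed homogeneous system with boundary value $b$. The kernel $E$ is that of the whole space problem. Hence \eqref{eq:St} is solved by $\cP[a]+\cG[F]$, where
\[
\widehat{\cP[a]}(\xi,t)=P(\xi,t)\widehat a(\xi),\qquad
\widehat{\cG[F]}(\xi,t)=\int_0^\infty G(\xi;t,s)\widehat F(\xi,s)\,ds.
\]

For fixed $\xi\neq0$, the transformed problem is an ordinary differential system with at most one solution of polynomial growth. Therefore every solution of \eqref{eq:St} with $\Delta_ju\in L^2L^2+L^\infty L^2$ is given by this formula. In particular, let $\dot H^1_0$ be the completion of $C_c^\infty(\R^n_+)$ in the norm $\n{\nabla\cdot}_{L^2}$. For $F\in L^2$, the field $\cG[F]$ is the variational solution in $\dot H^1_0$, and
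\begin{equation}\label{eq:energy}
\n{\nabla\cG[F]}_{L^2}^2=-\int F:\nabla\cG[F]\,dx\leq\n{F}_{L^2}^2.
\end{equation}

By the residue theorem, $E(\xi,t)=e^{-|t||\xi|}(m_0^\pm(\xi)+|t||\xi|m_1^\pm(\xi))$ for $\pm t>0$, where the $m_k^\pm$ are smooth and homogeneous of degree zero. Put $\gamma M=(M_{1n},\dots,M_{dn},0)$. The symbol under the integral defining $E(\xi,t)M$ is $i\gamma M/\xi_n+O(\xi_n^{-2})$ for large $|\xi_n|$. Also, $E(\xi,t)=P(\xi,t)E(\xi,+0)$ for $t>0$ by uniqueness. Consequently,
\begin{equation}\label{eq:jump}
\big(E(\xi,+0)-E(\xi,-0)\big)M=-\gamma M,\qquad G(\xi;t,+0)M=-P(\xi,t)\gamma M.
\end{equation}

The form of the symbols and Young's inequality give the following estimates.

\begin{lemm}[{\cite[Lemma 3.4 and its proof]{Fuj}}]\label{lemm:lin}
For $1\leq p,r\leq\infty$ and $1\leq q\leq q_1\leq\infty$,
\begin{gather}
\n{\Delta_j\cG[F](t)}_{L^p}\leq C\int_0^\infty e^{-c2^j|t-s|}\n{\Delta_jF(s)}_{L^p}\,ds,\label{eq:block}\\
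\n{\cP[a]+\cG[F]}_{X^{q_1}_{p,r}}\leq C\big(\n{a}_{\dB^{d/p-1}_{p,r}}+\n{F}_{Y^q_{p,r}}\big).\notag
\end{gather}
\end{lemm}

At the endpoint we need summability in $j$ for forces which are only in a Lebesgue space. It comes from the normal variable, through the interpolation argument behind Jawerth's embedding \cite{Jaw}.

\begin{lemm}\label{lemm:Jaw}
Let $n\geq3$, $2<q<\infty$ and $p=dq'$. Then, for $q_1\in\{q,\infty\}$,
\[
\n{\cG[H]}_{X^{q_1}_{p,q/2}}\leq C\n{H}_{L^{q/2}L^{p/2}}.
\]
\end{lemm}
\begin{proof}
For functions on $\R$, define $T_jg=2^{(1+1/q_1)j}e^{-c2^j|\cdot|}*g$. Young's inequality gives
\[
\sup_j2^{-j/m}\n{T_jg}_{L^{q_1}}\leq C\n{g}_{L^m}\qquad(m=1,\ m=q).
\]
Let $\ell^\rho_s$ be the space of sequences in $L^{q_1}(\R)$ with norm $\n{\{2^{sj}\n{f_j}_{L^{q_1}}\}_j}_{\ell^\rho}$. For $s_0\neq s_1$, one has $(\ell^\infty_{s_0},\ell^\infty_{s_1})_{\vartheta,\rho}=\ell^\rho_{(1-\vartheta)s_0+\vartheta s_1}$ by \cite[Theorem 5.6.1]{BL}. Choose $\vartheta\in(0,1)$ with $2/q=1-\vartheta+\vartheta/q$, so that $(L^1,L^q)_{\vartheta,q/2}=L^{q/2}$. We obtain
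\[
\big\|\{2^{-2j/q}\n{T_jg}_{L^{q_1}}\}_j\big\|_{\ell^{q/2}}\leq C\n{g}_{L^{q/2}}.
\]
Now take $g(t)=\n{H(t)}_{L^{p/2}}$, extended by zero. Since $d/p=1-1/q$, estimate \eqref{eq:block} and the Bernstein inequality yield
\[
2^{(\frac dp+\frac1{q_1}-1)j}\n{\Delta_j\cG[H]}_{L^{q_1}L^p}\leq C2^{-2j/q}\n{T_jg}_{L^{q_1}},
\]
and the lemma follows.
\end{proof}

The next lemma will absorb the errors produced by a slowly varying cut-off.

\begin{lemm}\label{lemm:gauge}
Let $n=3$, $T\geq1$, and let $B\subset\R^2$ be a disc. Suppose that the vector field $f$ is supported in $B\times[e^T,e^{2T}]$ and that
\[
|f|\leq\frac{\Lambda}{Tt},\qquad\int f'\,dx'=0,\qquad\Big|\int f_3\,dx'\Big|\leq\frac{\mu}{Tt}.
\]
Then $f=\div F+\nabla\Pi$ with $\n{F}_{Y^\infty_{1,r}}\leq C\mu T^{1/r-1}+C_B\Lambda e^{-T}$ for $1\leq r\leq\infty$.
\end{lemm}
\begin{proof}
Split $f_j=\Delta_jf$ into $f_j^+=f_j1_{\{t>2^{-j}\}}$ and $f_j^-=f_j-f_j^+$. With $Jg(t)=-\int_t^\infty g\,ds$, put
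\[
\Pi_j=Jf^-_{j,3},\qquad F_j=\big(\nabla'(\Delta')^{-1}f_j^+,\ J(f_j^--\nabla\Pi_j)\big),
\]
where the last entry is the third column of $F_j$. Then $f_j=\div F_j+\nabla\Pi_j$. The third component of $f_j^--\nabla\Pi_j$ vanishes, so
\[
\n{F_j}_{L^\infty L^1}\leq C2^{-j}\sup_{t>2^{-j}}\n{f_j(t)}_{L^1}
+C\int_0^{2^{-j}}\big(\n{f_j'(t)}_{L^1}+2^jt\n{f_{j,3}(t)}_{L^1}\big)\,dt.
\]
The hypotheses imply
\[
\n{f_j'(t)}_{L^1}\leq\frac{C_B\Lambda\min\{1,2^j\}}{Tt},\qquad
\n{f_{j,3}(t)}_{L^1}\leq\frac{C\mu+C_B\Lambda\min\{1,2^j\}}{Tt}.
\]
Taking the support in $t$ into account, we get
\begin{align*}
\n{F_j}_{L^\infty L^1}\leq{}&\frac{C\mu}T\min\{1,2^{-j}e^{-T},2^je^{2T}\}\\
&+\frac{C_B\Lambda}T\min\{1,2^{-j}\}\min\{2^j,e^{-T}\}+C_B\Lambda2^j1_{\{2^j\leq e^{-T}\}}.
\end{align*}
Since $Y^\infty_{1,r}=\tL^\infty\dB^0_{1,r}$, the sums $F=\sum F_j$ and $\Pi=\sum\Pi_j$ have the required properties.
\end{proof}

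\subsection{The half plane}
Let $n=2$. We first show that a single cancellation controls the low frequencies.

\begin{lemm}\label{lemm:low}
Let $H$ be a symmetric matrix field with $\int H_{12}\,dx_1=0$ for all $t$. Then, for $2\leq q_1\leq\infty$,
\[
\n{\cG[H]}_{X^{q_1}_{1,1}}\leq C\big(\n{H}_{L^2L^1}+\n{\,|x|H}_{L^1}\big).
\]
\end{lemm}
\begin{proof}
We have to sum $I_j=2^{j/q_1}\n{\Delta_j\cG[H]}_{L^{q_1}L^1}$. By \eqref{eq:block}, $I_j\leq C2^{-j/2}\n{H}_{L^2L^1}$. It remains to prove $I_j\leq C2^j\n{\,|x|H}_{L^1}$.

For the off-diagonal part of $H$, this follows from \eqref{eq:block} and $\n{\Delta_jH_{12}}_{L^1L^1}\leq C2^j\n{x_1H}_{L^1}$. If $M$ is diagonal, \eqref{eq:jump} shows that $s\mapsto G(\xi;t,s)M$ is continuous and vanishes at $s=0$. On the $j$th block, the multiplier $\partial_sG$ has norm at most $C2^je^{-c2^j|t-s|}$ on $L^1$. Integrating this bound from $0$ to $s$, we see that the diagonal part contributes at most $C\int_0^\infty2^js\n{H(s)}_{L^1}\,ds$ to $I_j$.
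\end{proof}

We also need $\cG$ in physical variables. Identify points and vectors with complex numbers, write $x=|x|e^{i\theta}$, and set
\[
k(x,y)=\frac{x_2^2(\bar x-\bar y)}{(x-y)(\bar x-y)^2},\qquad
K(x,y)f=\frac1{2\pi}\nabla_x^\perp\Im\big(k(x,y)f\big)\quad(f\in\mathbb C).
\]
Both $x_2$ and $|x-y|$ are at most $|\bar x-y|$. Hence
\begin{equation}\label{eq:K}
|K(x,y)|\leq C\min\Big\{\frac1{|x-y|},\frac{|x|}{|x-y|^2}\Big\},\qquad
|\nabla_yK(x,y)|\leq\frac C{|x-y|^2}.
\end{equation}
For symmetric $H$, put $H^{\mathbb C}=H_{11}-H_{22}+2iH_{12}$, so that $(u\otimes u)^{\mathbb C}=u^2$. We claim that
\begin{equation}\label{eq:rep}
-\cG[H](x)=\int_{\R^2_+}K(x,y)H^{\mathbb C}(y)\,dy.
\end{equation}
Indeed, let $\partial=(\partial_1-i\partial_2)/2$. The stream function of $-\cG[H]$ has to solve $\Delta^2\psi=-\curl\div H=-2\Im\partial^2H^{\mathbb C}$ and vanish with its gradient on the boundary. The fundamental solution $\Gamma=(8\pi)^{-1}|x|^2\log|x|$ of $\Delta^2$ satisfies $\partial^2\Gamma=\bar x/(16\pi x)$. Moreover,
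\[
-4k(x,y)=\frac{\bar x-\bar y}{x-y}-\frac{\bar x-\bar y}{\bar x-y}-\frac{(\bar x-x)(\bar x-\bar y)}{(\bar x-y)^2}.
\]
The last two terms are biharmonic in $x\in\R^2_+$, and $k$ contains the factor $x_2^2$. This proves \eqref{eq:rep} for $H\in C_c^\infty(\R^2_+)$. By density, it holds on each dyadic block whenever $(1+|x|)^{-1}H\in L^1$.

Since $k(x,0)=\sin^2\theta$, we have
\[
K(x,0)f=\frac{\Im f}{2\pi}V(x),\qquad V(x)=\sin(2\theta)\frac{x}{|x|^2}.
\]
We shall separate this term, also for flows with a mirror symmetry. For $1\leq R<\infty$, let $Q_R=\{x\in\R^2_+\ ;\ x_1>-R\}$, and let $x^*=-2R-\bar x$ be the reflection in the line $x_1=-R$. We call $u$ \emph{$R$-symmetric} if $u(x^*)=-\overline{u(x)}$. The operators $\cP$ and $\cG$ commute with this reflection. Put
\[
K_R(x,y)f=K(x,y)f+K(x,y^*)\bar f,\qquad V_R(x)=V(x)-V(x+2R).
\]
For $R=\infty$, we impose no symmetry and put $Q_\infty=\R^2_+$, $K_\infty=K$, $V_\infty=V$. Define
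\begin{align*}
A_u(\rho)&=\frac1\pi\int_{Q_R\cap\{|y|<\rho\}}u_1u_2\,dy,\\
\cH_R[f](x)&=\int_{Q_R}\big(K_R(x,y)-1_{\{|y|<|x|\}}K_R(x,0)\big)f(y)\,dy.
\end{align*}
If $u$ is $R$-symmetric and $|u|\leq C\min\{|x|^{-1/2},|x|^{-1}\}$ on $Q_R$, then \eqref{eq:rep} becomes
\begin{equation}\label{eq:split}
-\cG[u\otimes u]=A_u(|x|)V_R+\cH_R[u^2]\qquad\text{on }Q_R.
\end{equation}

\begin{lemm}\label{lemm:H}
Let $\omega>0$ satisfy $\omega(\rho)/\omega(\rho')\leq\max\{\rho/\rho',\rho'/\rho\}^{3/4}$ for all $\rho,\rho'>0$. If $|f(y)|\leq|y|^{-2}\omega(|y|)$ on $Q_R$, then
\[
|\cH_R[f](x)|\leq C|x|^{-1}\omega(|x|)\qquad\text{on }Q_R,
\]
where $C$ is independent of $\omega$ and of $R\in[1,\infty]$.
\end{lemm}
\begin{proof}
For $x,y\in Q_R$ we have $|x-y^*|\geq|x-y|$, so $K_R$ satisfies \eqref{eq:K}. As $Q_R$ is convex, the kernel of $\cH_R$ is bounded by $C|y|/|x|^2$ for $|y|<|x|/2$. It is bounded by $C/|x-y|$ for $|x|/2\leq|y|\leq2|x|$, and by $C|x|/|y|^2$ for $|y|>2|x|$. Since $3/4<1$, integration over each of the three regions gives the asserted bound.
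\end{proof}

\section{Proofs of main theorems}\label{sec:pf}

\subsection{Bilinear estimates and well-posedness}
We start with a standard paraproduct estimate in which the factors have different exponents.

\begin{lemm}\label{lemm:prod}
Let $2\leq m\leq p\leq\infty$, $2\leq q,q_1\leq\infty$, $1/q_2=1/q+1/q_1$ and $1\leq r\leq\infty$. If $1-1/q-d/p<s<d/p$, then
\[
\n{vf}_{\tL^{q_2}\dB^{s+1/q-1}_{m,r}}\leq C\n{v}_{X^q_{p,\infty}}\n{f}_{\tL^{q_1}\dB^s_{m,r}}.
\]
\end{lemm}
\begin{proof}
Normalize both norms on the right to $1$, and let $\{c_k\}$ denote sequences with $\n{c}_{\ell^r}\leq C$. Put $S_k=\sum_{\ell\leq k-3}\Delta_\ell$ and $1/m_1=1/m-1/p$. Since $q>1$ and $s<d/p$, the Bernstein inequality gives
\[
\n{S_kv}_{L^qL^\infty}\leq C2^{(1-\frac1q)k},\qquad\n{S_kf}_{L^{q_1}L^{m_1}}\leq c_k2^{(\frac dp-s)k}.
\]
Hence $S_kv\,\Delta_kf$ and $S_kf\,\Delta_kv$ have $L^{q_2}L^m$ norm at most $c_k2^{-(s+1/q-1)k}$. Their spectra lie in annuli $|\xi|\sim2^k$, so their sums satisfy the estimate.

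For $|k-\ell|\leq2$, the H\"older and Bernstein inequalities give
\[
2^{(s+\frac1q-1)j}\n{\Delta_j(\Delta_kv\,\Delta_\ell f)}_{L^{q_2}L^m}\leq c_k2^{(s+\frac dp+\frac1q-1)(j-k)}.
\]
The left side vanishes unless $k\geq j-5$, and $s+d/p+1/q-1>0$. Young's inequality for sequences finishes the proof.
\end{proof}

\begin{lemm}\label{lemm:bilin}
Assume \eqref{eq:W} and put $X=X^{q_*}_{p,r}$. The elements of $X$ are uniformly locally square integrable, and
\begin{align}
\n{\cG[u\otimes v]}_S&\leq C\n{u}_X\n{v}_X,\label{eq:bil}\\
\n{vf}_{L^2}&\leq C\n{v}_X\n{\nabla f}_{L^2}\qquad(f\in\dot H^1_0).\label{eq:mult}
\end{align}
\end{lemm}
\begin{proof}
For $f\in\dot H^1_0$, the sequences $2^j\n{\Delta_jf}_{L^2L^2}$ and $2^{j/2}\n{\Delta_jf}_{L^\infty L^2}$ have $\ell^2$ norm at most $C\n{\nabla f}_{L^2}$. Let $1/q_1=1/2-1/q_*$. Since $1/2+1/q_1=d/p_c$, interpolation gives
\begin{equation}\label{eq:H1}
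\n{f}_{\tL^{q_1}\dB^{d/p_c}_{2,2}}\leq C\n{\nabla f}_{L^2}.
\end{equation}

Suppose that $p<p_c$. Splitting into low and high frequencies shows that $X\subset L^{q_*}L^\infty+L^{q_*}L^{\max\{p,2\}}$. Under \eqref{eq:Fujii}, \cite[Lemma 4.1]{Fuj} states that
\[
\n{u\otimes v}_{Y^{q_*/2}_{p,r}}\leq C\n{u}_X\n{v}_X.
\]
With Lemma \ref{lemm:lin}, this gives \eqref{eq:bil}. Estimate \eqref{eq:mult} follows from \eqref{eq:H1} and Lemma \ref{lemm:prod}, applied with $(m,p,q,r,s)$ replaced by $(2,\max\{p,2\},q_*,2,d/p_c)$.

Suppose that $p=p_c$. As $r\leq2$, \eqref{eq:LP} gives $X\hookrightarrow L^{q_*}L^p$. Thus $u\otimes v$ is controlled in $L^{q_*/2}L^{p/2}$. If $q>2$, then \eqref{eq:bil} follows from Lemma \ref{lemm:Jaw} and $r\geq q/2$. If $q\leq2$, then $(d,p,r)=(2,4,2)$, and \eqref{eq:bil} follows from Lemma \ref{lemm:lin} and
\[
L^1L^2\hookrightarrow\tL^1\dB^0_{2,2}=Y^1_{2,2}\hookrightarrow Y^1_{4,2}.
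\]
Finally, let $1/p_1=1/2-1/p_c>0$. By \eqref{eq:H1}, the Bernstein inequality and \eqref{eq:LP}, we have $\dot H^1_0\hookrightarrow L^{q_1}L^{p_1}$. H\"older's inequality now gives \eqref{eq:mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} (1)]
By Lemma \ref{lemm:lin} and \eqref{eq:bil}, there is $C_0$ such that
\[
\n{\cP[a]+\cG[F]}_S\leq C_0\n{(a,F)}_D,\qquad\n{\cG[u\otimes v]}_S\leq C_0\n{u}_X\n{v}_X.
\]
If $\eps_0\leq1/(4C_0)$ and $\delta_0=\eps_0/(2C_0)$, the right side of \eqref{eq:int} is a $1/2$-contraction of the ball $\n{u}_X\leq\eps_0$ into itself. The same two estimates show that the fixed point satisfies $\n{u}_S\leq\eps_0$ and is Lipschitz in the data.

Now let $q,r<\infty$, and let $v\in X$ be any solution with the same data. The difference $z=v-u$ satisfies
\begin{equation}\label{eq:diff}
z=-\cG[z\otimes v+u\otimes z].
\end{equation}
We use the splitting which is customary in critical uniqueness problems (cf.\ \cite{LM}). Since all exponents are finite, we can write $v=v^\flat+v^\sharp$, where $v^\sharp\in C_c^\infty((0,\infty);\mathscr S(\R^d))$ and $\n{v^\flat}_X\leq\eps_0$. Put $\mathcal Lf=\cG[f\otimes v^\flat+u\otimes f]$. By \eqref{eq:bil}, \eqref{eq:mult} and \eqref{eq:energy}, the operator $\mathcal L$ has norm at most $1/2$ on both $X$ and $\dot H^1_0$, provided that $\eps_0$ was chosen small. This choice does not depend on $v$.

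Since $z\otimes v^\sharp\in L^2$, we have $(I+\mathcal L)z=-\cG[z\otimes v^\sharp]\in X\cap\dot H^1_0$. The Neumann series therefore shows that $z\in\dot H^1_0$. As $\div v=0$, the integral $\int(f\otimes v):\nabla f\,dx$ vanishes for $f\in C_c^\infty(\R^n_+)$, and by \eqref{eq:mult} also for $f=z$. Hence \eqref{eq:diff} and \eqref{eq:energy} give
\[
\n{\nabla z}_{L^2}^2=\int(u\otimes z):\nabla z\,dx\leq C\eps_0\n{\nabla z}_{L^2}^2,
\]
and so $z=0$.
\end{proof}

\subsection{Ill-posedness by high frequency oscillations}

\begin{proof}[Proof of Theorem \ref{thm:1} (2) for $p_c>2$]
In this case $n\geq3$ and $p\geq p_c$. Fix $p_0$ with $\max\{2,p_c/2\}<p_0<p_c$. Then
\begin{equation}\label{eq:signs}
\frac d{p_0}+\frac2{q_*}-2<0<d+\frac2{q_*}-2.
\end{equation}
The space $Z=X^\infty_{p_0,r}\cap X^{q_*}_{p_0,r}$ embeds into $S$ and into $X^{q_*}_{p_c,\infty}$. Lemma \ref{lemm:prod} with $m=p_0$ and $s=d/p_0-d/p_c$, followed by Lemma \ref{lemm:lin}, gives
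\begin{equation}\label{eq:asym}
\n{\cG[v\otimes z]}_Z+\n{\cG[z\otimes v]}_Z\leq C\n{v}_{X^{q_*}_{p_c,\infty}}\n{z}_Z.
\end{equation}

\emph{Step 1. Reduction.} It suffices to find constants $c_1,C_1>0$ and, for every small $\delta>0$, a Stokes flow $W=\cP[a]+\cG[F]$ which is uniformly locally square integrable and satisfies
\begin{equation}\label{eq:goal}
\begin{gathered}
\n{(a,F)}_D+\n{W}_{X^{q_*}_{p_c,\infty}}\leq\delta,\\
\n{\cG[W\otimes W]}_Z\leq C_1,\qquad\n{\cG[W\otimes W]}_{X^\infty_{\infty,r}}\geq c_1.
\end{gathered}
\end{equation}
Indeed, fix a small $\eta>0$ independent of $\delta$. By \eqref{eq:asym} and the contraction principle, the equation
\[
z=-\cG[(\sigma\eta W+z)\otimes(\sigma\eta W+z)]
\]
has a unique solution $z_\sigma$ with $\n{z_\sigma}_Z\leq2C_1\eta^2$. It is continuous in $\sigma\in[0,1]$, vanishes at $\sigma=0$, and satisfies $\n{z_\sigma+\sigma^2\eta^2\cG[W\otimes W]}_Z\leq C\eta^3$. Then $u_\sigma=\sigma\eta W+z_\sigma$ is a solution with data $\sigma\eta(a,F)$. At $\sigma=1$, its $X^\infty_{\infty,r}$ norm is at least $c_1\eta^2-C\eta^3-C\delta\geq c_1\eta^2/2$.

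\emph{Step 2. Oscillating Stokes flows.} Let $\lambda$ be large. If $q>2$, let $b$ be a finite sum of real functions $\phi(x')\chi(t)$ with $\widehat\phi\in C_c^\infty(\R^d)$ and $\chi\in C_c^\infty(0,\infty)$. Put $[b]_m=\n{b}_{L^qL^m}$ and
\[
W_\lambda=\lambda^{-1}(\partial_2,-\partial_1,0,\dots,0)(b\sin\lambda x_2),\qquad B^0_\lambda=be_1.
\]
This is the Stokes flow with data $(0,-\nabla W_\lambda)$.

If $q\leq2$, let $b=b(x')$ be real with $\widehat b\in C_c^\infty(\R^d)$. Put $[b]_m=\n{b}_{L^m}$, $\zeta=e_1-ie_2+e_n$ and
\[
W_\lambda=\cP\big[\lambda^{1/2}b\Re(\zeta e^{i\lambda x_2})\big],\qquad B^0_\lambda=\lambda^{1/2}e^{-\lambda t}b\zeta.
\]
Here $P(\lambda e_2,t)\zeta=e^{-\lambda t}\zeta$, and $\partial_\xi^\alpha P(\xi+\lambda e_2,t)=O(\lambda^{-|\alpha|}e^{-\lambda t/2})$ for bounded $\xi$.

In both cases, therefore, $W_\lambda=\Re(B_\lambda e^{i\lambda x_2})$, where $B_\lambda$ has spectrum in a fixed ball and
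\[
\n{B^0_\lambda}_{L^{q_*}L^m}=O(1),\qquad\n{B_\lambda-B^0_\lambda}_{L^{q_*}L^m}=O(\lambda^{-1})\qquad(1\leq m\leq\infty).
\]
For $L\in\mathbb N$, set $\lambda_\ell=8^\ell\lambda$ and $W=L^{-1/2}\sum_{\ell=1}^LW_{\lambda_\ell}$, and let $(a,F)$ be the data of $W$. Note that $F=0$ if $q\leq2$. For large $\lambda$, the summands occupy different dyadic blocks. Thus
\begin{equation}\label{eq:data}
\n{(a,F)}_D\leq CL^{\frac1r-\frac12}\lambda^{\frac dp-\frac d{p_c}}[b]_p,\qquad
\n{W}_{X^{q_*}_{p_c,\infty}}\leq CL^{-\frac12}[b]_{p_c},
\end{equation}
with $C$ independent of $b$ and $L$.

\emph{Step 3. The quadratic term.} Fix $b$ and $L$, and let $\lambda\to\infty$. Put
\[
H_\lambda=\frac1{2L}\sum_{\ell=1}^L\Re\big(B^0_{\lambda_\ell}\otimes\overline{B^0_{\lambda_\ell}}\big).
\]
The difference $W\otimes W-H_\lambda$ has two parts. One has spectrum in $|\xi|\geq\lambda$ and is bounded in $L^{q_*/2}L^{p_0}$. The other has spectrum in a fixed ball and is $O(\lambda^{-1})$ in $L^{q_*/2}L^1$. By \eqref{eq:signs} and the Bernstein inequality, both tend to zero in $Y^{q_*/2}_{p_0,1}$. Hence $\cG[W\otimes W-H_\lambda]\to0$ in $Z$.

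If $q>2$, then $H_\lambda=\frac12b^2e_1\otimes e_1$. If $q\leq2$, then $H_\lambda$ is $\frac14b^2\Re(\zeta\otimes\bar\zeta)$ times a probability density in $t$ which concentrates at $t=0$. Since $\gamma\Re(\zeta\otimes\bar\zeta)=e_1$, \eqref{eq:jump} shows in this case that
\[
\Delta_j\cG[H_\lambda](t)\to-\tfrac14\Delta_j\cP[b^2e_1](t)\quad\text{in }L^\infty(\R^d)
\]
for all $j$ and $t>0$. The limit tends to $-\frac14\Delta_j(b^2)e_1$ as $t\to0$. Define
\begin{align*}
\cN^+(b)&=\n{b^2}_{Y^{q/2}_{p_0,r}},&\cN^-(b)&=\n{\cG[b^2e_1\otimes e_1]}_{X^\infty_{\infty,r}}&&(q>2),\\
\cN^+(b)&=\n{b^2}_{\dB^{d/p_0-1}_{p_0,r}},&\cN^-(b)&=\n{b^2}_{\dB^{-1}_{\infty,r}}&&(q\leq2).
\end{align*}
By Lemma \ref{lemm:lin} and Fatou's lemma,
\begin{equation}\label{eq:quad}
\begin{aligned}
\limsup_{\lambda\to\infty}\n{\cG[W\otimes W]}_Z&\leq C\cN^+(b),\\
\liminf_{\lambda\to\infty}\n{\cG[W\otimes W]}_{X^\infty_{\infty,r}}&\geq\tfrac14\cN^-(b).
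\end{aligned}
\end{equation}
By \eqref{eq:signs}, $\cN^+(b)$ is finite, even for $r=1$. Also, $\cN^-(b)>0$ if $b\neq0$. For $q>2$, this is because $\partial_t\partial_1(b^2)\not\equiv0$, so that $\partial_1(b^2)e_1$ is not a gradient.

\emph{Step 4. Choice of $b$ and $L$.} Fix an amplitude $b_0\neq0$. If $p>p_c$ or $r>2$, take $b=b_0$, then $L$ large, and then $\lambda$ large. Now \eqref{eq:goal} follows from \eqref{eq:data} and \eqref{eq:quad}.

There remains the case $p=p_c$, $r\leq2$, $r<r_c$. Take $L=1$ and $b=N^{-1/(2r)}\sum_{k=1}^Nb_k$, where $M,N\in\mathbb N$ and
\[
b_k=2^{kM}b_0(2^{kM}x)\quad(q>2),\qquad b_k=2^{kM/2}b_0(2^{kM}x')\quad(q\leq2).
\]
Then $[b_k]_{p_c}=[b_0]_{p_c}$. Let $M\to\infty$ with $N$ fixed. If $q>2$, the $b_k$ eventually have disjoint supports in $t$, so their norms add in $\ell^q$. If $q\leq2$, they concentrate in $L^{2d}$ on disjoint annuli, so in the limit their norms add in $\ell^{2d}$. In both cases,
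\[
[b]_{p_c}\to N^{\frac1{2r_c}-\frac1{2r}}[b_0]_{p_c}.
\]

The products $b_kb_\ell$ with $k<\ell$ eventually vanish if $q>2$. If $q\leq2$, such a product is a critical dilate of $2^{(k-\ell)M/2}b_0(2^{(k-\ell)M}x')b_0(x')$. This function tends to zero in $\mathscr S(\R^d)\subset\dB^{d/p_0-1}_{p_0,1}$. The squares $b_k^2$ are critical dilates of $b_0^2$. The dilation shifts each sequence of weighted block norms by $kM$, so in the limit their norms add in $\ell^r$. Therefore $\cN^\pm(b)\to\cN^\pm(b_0)$. Since $r<r_c$, we obtain \eqref{eq:goal} by choosing $N$, $M$ and $\lambda$ large, in this order.
\end{proof}

\subsection{Ill-posedness for $n=3$ and $q=\infty$}

\begin{proof}[Proof of Theorem \ref{thm:1} (2) for $(n,q)=(3,\infty)$]
By the embeddings, it suffices to treat $p=1$. We prescribe the velocity and compute the force.

\emph{Step 1. Planar profiles.} Let $N$ be large. If $r<\infty$, put $\beta_0=-\beta_N=N^{-1/r}$. If $r=\infty$, put $\beta_k=-\beta_{N+k}=1/N$ for $1\leq k\leq N$. All other $\beta_k$ are zero. Set $\alpha_k=|\beta_k|^{1/2}$ and $m_k=\sum_{\ell\leq k}\beta_\ell$. Then
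\[
\sum_k\beta_k=0,\qquad\n{m}_{\ell^r}=1,\qquad\lim_{N\to\infty}\n{\alpha}_{\ell^r}=0,
\]
and $\n{m}_{\ell^2}^2=1/N$ if $r=1$.

Let $(\rho,\theta)$ be polar coordinates for $x'$. Choose smooth functions $\psi=g(\rho)\cos3\theta$ and $\phi=\phi(\rho)$, supported in $1<\rho<2$, such that
\[
\int\nabla'\psi\otimes\nabla'\psi\,dx'=I,\qquad\int\phi\,dx'=1,\qquad\int\rho^2\phi\,dx'=0.
\]
The first condition is only a normalization, by the threefold symmetry of $\psi$. Put $\psi_k=\psi(2^{-k}\cdot)$ and $\Phi=\sum\beta_k4^{-k}\phi(2^{-k}\cdot)$. As $\Phi$ is radial with mean zero, there is a radial $\Psi_1\in C_c^\infty(\R^2)$ with $\Delta'\Psi_1=\Phi$. It satisfies $\int\Psi_1=\frac14\int\rho^2\Phi=0$. Define
\[
\Psi_2=\sum_k(\operatorname{sgn}\beta_k)\alpha_k\psi_k,\qquad w'=\sum_k\alpha_k\nabla^\perp\psi_k,\qquad w_3=\partial_2\Psi_2,\qquad v=\partial_1\Psi_1.
\]
The angular frequency of $\Psi_1$ is $0$, that of $v$ is $1$, and that of $\Psi_2$ is $3$. The components of $w'$ and $w_3$ have angular frequencies $2$ and $4$. From $v=x_1(2\pi\rho^2)^{-1}\int_{|y|<\rho}\Phi\,dy$, we get
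\[
|v|+2^k|\nabla'v|\leq C2^{-k}(|m_{k-1}|+|m_k|)\qquad(2^k\leq\rho\leq2^{k+1}).
\]
In particular, $\n{v}_{L^2}\leq C\n{m}_{\ell^2}$.

Consider the five fields
\begin{equation}\label{eq:five}
\nabla'w',\qquad\nabla'w_3,\qquad w'\otimes w'-\tfrac12|w'|^2I,\qquad w_3w'-\Phi e_1,\qquad vw'.
\end{equation}
Each has the form $\sum\alpha_k4^{-k}h_k(2^{-k}\cdot)$, where the $h_k$ are supported in $1<\rho<2$, uniformly bounded in $C^1$, and of mean zero. Since $\n{\Delta_j[4^{-k}h_k(2^{-k}\cdot)]}_{L^1}\leq C2^{-|j+k|}$, each field in \eqref{eq:five} has $\dB^0_{1,r}$ norm at most $C\n{\alpha}_{\ell^r}$.

On the other hand, $\varphi_0$ and $\Psi_1$ are radial, so
\[
2\cdot4^{-j}\partial_1\Delta_jv(0)=4^{-j}\Delta_j\Phi(0)=\varphi_0(0)m_{-j}+O\Big(\sum_k2^{-|j+k|}|\beta_k|\Big).
\]
As $\varphi_0(0)>0$, the Bernstein inequality gives
\begin{equation}\label{eq:vlow}
\n{v+w_3}_{\dB^{-1}_{\infty,r}}\geq c-C\n{\alpha}_{\ell^r}.
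\end{equation}

\emph{Step 2. Cut-off in $x_3$.} Let $\Theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $T\geq1$, put $\chi(t)=\sigma\Theta(T^{-1}\log t)$ and
\[
u_\sigma=\big(\chi w'-\partial_t(\chi^2\Psi_1,\chi\Psi_2),\ \chi^2v+\chi w_3\big),\qquad\Pi=-\tfrac12\chi^2|w'|^2.
\]
The field $u=u_\sigma$ is divergence free and vanishes near the boundary. It is a polynomial in $\sigma$ with coefficients in $X^\infty_{1,1}$, and it vanishes for $\sigma=0$. We have
\[
-\Delta u+\div(u\otimes u)+\nabla\Pi=\div F^0+f,
\]
where $f$ collects the terms containing derivatives of $\chi$, and
\[
F^0=\begin{pmatrix}
-\chi\nabla'w'+\chi^2(w'\otimes w'-\frac12|w'|^2I)&0\\[2pt]
-\chi\nabla'w_3+\chi^2(w_3w'-\Phi e_1)+\chi^3vw'&0
\end{pmatrix}.
\]
By Step 1, $\n{F^0}_{Y^\infty_{1,r}}\leq C\n{\alpha}_{\ell^r}$.

The field $f$ is supported in $B\times[e^T,e^{2T}]$ for a disc $B$ depending on $N$, and $|f|\leq C_N/(Tt)$. We have $\int u\,dx'=0$. The angular frequencies and $\sum\beta_k=0$ give $\int u'u_3\,dx'=0$ and $\int vw_3\,dx'=0$. Also, $\int w_3^2\,dx'=\frac12\int|w'|^2dx'$. Integrating the equation in $x'$, we find
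\[
\int f'\,dx'=0,\qquad\int f_3\,dx'=\partial_t\int(u_3^2+\Pi)\,dx'=\partial_t(\chi^4)\n{v}_{L^2}^2.
\]
By Lemma \ref{lemm:gauge}, $u_\sigma$ solves \eqref{eq:NS} with $a_\sigma=0$ and
\[
\n{F_\sigma}_{Y^\infty_{1,r}}\leq C\n{\alpha}_{\ell^r}+C\n{m}_{\ell^2}^2T^{\frac1r-1}+C_Ne^{-T}.
\]
Choose first $N$ and then $T$ large. The right side is then at most $\delta$; for $r=1$, its middle term is $C/N$. For $\sigma=1$ and $t\geq e^{2T}$, the third component of $u_\sigma$ is $v+w_3$. Thus \eqref{eq:vlow} gives the required lower bound.
\end{proof}

\subsection{The half plane}
We first prove the cubic law \eqref{eq:cubic} and deduce non-existence from it. Write $\n{u}_*=\sup|x|^{1/2}|u(x)|$.

\begin{lemm}\label{lemm:cubic}
There is an absolute constant $\eta_1>0$ such that, for $w$ and $W$ as in Theorem \ref{thm:2} and all sufficiently small $\eps>0$, the equation
\begin{equation}\label{eq:half}
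u=\eps W+A_u(|x|)V+\cH_\infty[u^2]
\end{equation}
has no solution with $|x||u(x)|\leq\eta_1$ and $\n{u}_*<\infty$.
\end{lemm}
\begin{proof}
Suppose that $u$ is such a solution. It is continuous in $\R^2_+$, because the right side of \eqref{eq:half} is. In this proof, $C$ is absolute, while $C_w$ may depend on $w$.

The operator $\cP$ is the convolution in $x_1$ with the Poisson kernel $2x_2\,x\otimes x/(\pi|x|^4)$, whose first column is $V/\pi$. Put $\beta=\pi^{-1}\int w_1\,dx_1$. Since $\int w_2\,dx_1=0$, we have
\begin{equation}\label{eq:Wfar}
|x||W-\beta V|\leq C_w\min\{1,|x|^{-1}\}.
\end{equation}
With $A(\tau)=\eps\beta+A_u(e^\tau)$, we obtain
\begin{gather}
u=\eps(W-\beta V)+A(\log|x|)V+\cH_\infty[u^2],\label{eq:uA}\\
A'(\tau)=\frac1{2\pi}\int_0^\pi|x|^2\Im(u^2)\big|_{|x|=e^\tau}\,d\theta.\label{eq:Aprime}
\end{gather}

\emph{Step 1. The amplitude at a fixed radius.} We have $|u|^2\leq\eta_1\n{u}_*|x|^{-3/2}$. Lemma \ref{lemm:H} and \eqref{eq:half} give $\n{u}_*\leq C_w\eps+C\eta_1\n{u}_*$. Hence $\n{u}_*\leq C_w\eps$ if $\eta_1$ is small. It follows that $|u|^2\leq C_w\eps^{3/2}|x|^{-5/4}$, and a second application of Lemma \ref{lemm:H} gives $|u-\eps W|\leq C_w\eps^{3/2}|x|^{-1/4}$. For fixed $\tau_0$, therefore,
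\[
A(\tau_0)=\eps\beta+\frac{\eps^2}\pi\int_{|y|<e^{\tau_0}}W_1W_2\,dy+O(\eps^{5/2}).
\]
By \eqref{eq:generic}, there is $\kappa=\kappa(w)>0$ such that, for each sufficiently large $\tau_0$,
\begin{equation}\label{eq:init}
|A(\tau_0)|\geq2\kappa\eps^2\qquad\text{for all sufficiently small }\eps.
\end{equation}

\emph{Step 2. Expansion near $|x|=e^\tau$.} Fix $\tau\geq0$ and put $\alpha=A(\tau)$. For $k=1,2,3$, define
\[
\omega_k(s)=e^{k|s-\tau|/4},\qquad\n{v}_{(k)}=\sup_x\frac{|x||v(x)|}{\omega_k(\log|x|)}.
\]
Lemma \ref{lemm:H} applies to these weights. By \eqref{eq:Wfar},
\[
\n{\eps(W-\beta V)}_{(k)}\leq h=h(\tau):=C_w\eps e^{-\tau/4},
\]
and we may assume $h\leq\eta_1$. Note also that a bound $|A'|\leq M\omega_k$ implies $|A-\alpha|\leq4M\omega_k$.

We now use \eqref{eq:uA} and \eqref{eq:Aprime} three times. First, $|x|^2|u|^2\leq\eta_1\n{u}_{(1)}\omega_1$ gives
\[
\n{u-\alpha V}_{(1)}\leq h+C\eta_1\n{u}_{(1)}.
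\]
Since $\n{u}_{(1)}\leq\eta_1$ and $\n{V}_{(1)}=1$, we conclude that
\begin{equation}\label{eq:Abound}
|\alpha|\leq C\eta_1,\qquad\n{u}_{(1)}\leq C\mu,\qquad\text{where }\mu:=|\alpha|+h.
\end{equation}
Second, $|x|^2|u|^2\leq C\mu^2\omega_2$ gives $\n{u-\alpha V}_{(2)}\leq C(\mu^2+h)$. Hence
\[
|x|^2|u^2-\alpha^2V^2|\leq C\mu(\mu^2+h)\omega_3.
\]
Third, $|x|^2\Im(V^2)=\sin^32\theta$ has integral zero over $(0,\pi)$. Thus \eqref{eq:Aprime} improves to $|A'|\leq C\mu(\mu^2+h)\omega_3$. With $\widetilde V=\cH_\infty[V^2]$, we get
\[
\n{u-\alpha V-\alpha^2\widetilde V}_{(3)}\leq C(\mu^3+h).
\]
We insert this in \eqref{eq:Aprime} at $|x|=e^\tau$ and obtain
\begin{equation}\label{eq:ode0}
A'(\tau)=\frac{\alpha^3}\pi\int_0^\pi|x|^2\Im(V\widetilde V)\,d\theta+O(\alpha^4+|\alpha|h+h^2),
\end{equation}
with an absolute implied constant.

\emph{Step 3. The cubic coefficient.} Consider
\[
\widetilde\psi(x)=\frac1{2\pi}\int_{\R^2_+}\Im\Big[\big(k(x,y)-1_{\{|y|<\rho\}}k(x,0)\big)V(y)^2\Big]dy.
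\]
The integral converges absolutely. It does not depend on $\rho>0$, because $k(x,0)$ is real and $\Im(V^2)$ has angular mean zero. Therefore $\widetilde V=\nabla^\perp\widetilde\psi$, and $\widetilde\psi$ is homogeneous of degree zero. By the derivation of \eqref{eq:rep}, $\widetilde\psi$ solves $\Delta^2\widetilde\psi=-\curl((V\cdot\nabla)V)$ and vanishes with its gradient at $\theta=0,\pi$.

Thus $\widetilde V=g(\theta)x/|x|^2$ with $g=\partial_\theta\widetilde\psi$. Since $(V\cdot\nabla)V=-\sin^2(2\theta)x/|x|^4$, the function $g$ satisfies
\[
g'''+4g'=-(\sin^22\theta)',\qquad g(0)=g(\pi)=0,\qquad\int_0^\pi g\,d\theta=0.
\]
Hence $g=\frac1{24}(\cos2\theta-\cos4\theta)+c_0\sin2\theta$ for some real $c_0$. The coefficient of $\alpha^3$ in \eqref{eq:ode0} is $\pi^{-1}\int_0^\pi g\sin^22\theta\,d\theta=1/96$. We have proved that
\begin{equation}\label{eq:ode}
\Big|A'-\frac{A^3}{96}\Big|\leq C_1(A^4+|A|h+h^2)\qquad(\tau\geq0).
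\end{equation}

\emph{Step 4. Conclusion.} Fix $\tau_0$ so large that \eqref{eq:init} applies and $2C_1\int_{\tau_0}^\infty h^2\,d\tau\leq\kappa\eps^2$. This choice is independent of $\eps$. Then take $\eps$ so small that \eqref{eq:init} holds and $\exp(C_1\int_0^\infty h\,d\tau)\leq2$.

Inequality \eqref{eq:ode} is invariant under $A\mapsto-A$, so we may assume $A(\tau_0)\geq2\kappa\eps^2$. By \eqref{eq:Abound}, $C_1|A|\leq1/192$ if $\eta_1$ is small. As long as $A>0$, the function $\widetilde A(\tau)=A(\tau)\exp(C_1\int_{\tau_0}^\tau h)$ therefore satisfies
\[
\widetilde A'\geq\frac{A^3}{192}-2C_1h^2.
\]
It follows that $\widetilde A\geq\kappa\eps^2$ and $A\geq\kappa\eps^2/2$ for all $\tau\geq\tau_0$. The same differential inequality then forces $\widetilde A\to\infty$, which contradicts \eqref{eq:Abound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $u$ be a bounded solution with $|x||u|\leq\eta_1$. Then $\n{u}_*<\infty$. By \eqref{eq:split}, the two sides of \eqref{eq:half} have the same dyadic blocks. Both tend to zero as $|x_1|\to\infty$, so they are equal. This contradicts Lemma \ref{lemm:cubic}.
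\end{proof}

To finish the proof of Theorem \ref{thm:1}, we place a mirror image of the data far away. The amplitude has room to grow before the two flows meet, and beyond that distance the two amplitudes cancel. We construct the solution with a truncation of the kind used for center manifolds.

\begin{proof}[Proof of Theorem \ref{thm:1} (2) for $n=2$]
Let $g\in C_c^\infty(\R\setminus\{0\})$ be real, even and nonzero. Put $W=\nabla^\perp\psi$, where $\widehat\psi(\xi,t)=g(\xi)(1-i\xi t)e^{-|\xi|t}$. As $\psi$ is biharmonic, $W=\cP[w]$ with $w\in\mathscr S\cap\dB^0_{1,1}$ and $\int w\,dx_1=0$. Plancherel's theorem gives
\[
\int W_1W_2\,dx_1=\frac1{2\pi}\int\xi^2g(\xi)^2e^{-2|\xi|t}\,d\xi>0,
\]
so Lemma \ref{lemm:cubic} applies to $w$. Set $W_R(x)=W(x)-\overline{W(x^*)}$ and $W_\infty=W$. The boundary values of these Stokes flows are bounded in $\dB^0_{1,1}$ uniformly in $R$, and on $Q_R$,
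\begin{equation}\label{eq:VR}
|x|\big(|W_R|+|V_R|\big)\leq C\min\{1,R/|x|\}.
\end{equation}

\emph{Step 1. A truncated problem.} Let $\eta>0$ be a small constant, and let $\chi$ be the nearest point projection of $\R$ onto $[-\eta,\eta]$. For $0\leq\eps\leq\eta^2$ and $1\leq R\leq\infty$, consider
\[
\mathcal T_R[u]=\eps W_R+\chi\big(A_u(|x|)\big)V_R+\cH_R[u^2]
\]
on the set $\mathcal B_R$ of measurable $u:Q_R\to\mathbb C$ with $|x||u|\leq C_0\eta$ and $\n{u}_*<\infty$. This set is complete for the distance $\n{u-v}_*$.

For $u,v\in\mathcal B_R$, we have $|u^2-v^2|\leq2C_0\eta\n{u-v}_*|x|^{-3/2}$, and hence
\[
|A_u(\rho)-A_v(\rho)|\leq CC_0\eta\n{u-v}_*\rho^{1/2}.
\]
Fix $C_0$ large and then $\eta$ small, with $C_0\eta\leq\eta_1$. By \eqref{eq:VR} and Lemma \ref{lemm:H}, $\mathcal T_R$ is a $1/2$-contraction of $\mathcal B_R$ into itself. For the same reason, it preserves the closed subset defined by
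\begin{equation}\label{eq:decay}
|x||u|\leq C_0\eta\min\{1,(R/|x|)^{3/4}\}.
\end{equation}
Its fixed point $u^{\eps,R}$ therefore satisfies \eqref{eq:decay}. Moreover, $u^{0,R}=0$ and $\n{u^{\eps,R}-u^{\eps',R}}_*\leq C|\eps-\eps'|$.

\emph{Step 2. The limit $R\to\infty$.} Let $v=u^{\eps,\infty}$. By the contraction property,
\[
\n{u^{\eps,R}-v}_*\leq2\n{\mathcal T_R[v]-\mathcal T_\infty[v]}_*,
\]
where the norms are taken over $Q_R$. The region $|x|\geq L$ contributes at most $CL^{-1/2}$ to the right side. For $|x|\leq L\leq R/2$, the two definitions of $A_v(|x|)$ agree, and $W_R-W$ and $V_R-V$ are $O(1/R)$. The remaining terms involve $K(x,y^*)$ with $y\in Q_R$, or $K(x,y)$ with $y\notin Q_R$. By \eqref{eq:K}, they are bounded by
\[
CL\int\max\{R,|y|\}^{-2}|y|^{-3/2}\,dy\leq CLR^{-3/2}.
\]
Letting $R\to\infty$ and then $L\to\infty$, we get $\n{u^{\eps,R}-v}_*\to0$. In particular, $A_{u^{\eps,R}}(\rho)\to A_v(\rho)$ for each $\rho$.

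\emph{Step 3. The curve of solutions.} Fix an arbitrarily small $\eps_1>0$. By Lemma \ref{lemm:cubic}, $u^{\eps_1,\infty}$ does not solve \eqref{eq:half}, so $\sup_\rho|A_{u^{\eps_1,\infty}}(\rho)|>\eta$. By Step 2, the same inequality holds for $u^{\eps_1,R}$ with some finite $R$, which we now fix.

Step 1 gives $|u^{\eps,R}|^2\leq C_R\min\{|x|^{-1},|x|^{-7/2}\}$. By dominated convergence, $u^{\eps,R}\otimes u^{\eps,R}$ is continuous in $\eps$ with values in $L^2L^1\cap L^1((1+|x|)dx)$. In particular, $\sup_\rho|A_{u^{\eps,R}}(\rho)|$ is continuous in $\eps$. Let $\bar\eps\in(0,\eps_1)$ be the first value at which it equals $\eta$, and let $u_\sigma$ be the $R$-symmetric extension of $u^{\sigma\bar\eps,R}$.

For $0\leq\sigma\leq1$ the truncation is inactive, and \eqref{eq:split} gives
\[
u_\sigma=\sigma\bar\eps W_R-\cG[u_\sigma\otimes u_\sigma].
\]
Thus $u_\sigma\in L^2(\R^2_+)$ is a solution with $F_\sigma=0$ and $\n{a_\sigma}_{\dB^0_{1,1}}\leq C\eps_1$. The off-diagonal entry of $u_\sigma\otimes u_\sigma$ is odd about $x_1=-R$. By Lemmas \ref{lemm:lin} and \ref{lemm:low}, the curve $\sigma\mapsto u_\sigma$ is continuous in $X^\infty_{1,1}\cap X^{q_*}_{1,1}\hookrightarrow S$.

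\emph{Step 4. The lower bound.} Let $u$ be the solution at $\sigma=1$. By \eqref{eq:decay},
\[
|A_u(\rho)-A_u(\eta R)|\leq C\eta^2(1+|\log\eta|)\qquad(\rho\geq\eta R).
\]
Since $\eta$ is small, there is $\rho_0\leq\eta R$ with $|A_u(\rho_0)|\geq3\eta/4$. The fixed point equation and Lemma \ref{lemm:H} give
\[
|u-A_u(\rho_0)V|\leq C\eta^2/\rho_0\qquad(\rho_0<|x|<2\rho_0).
\]
Fix a smooth vector field $\zeta$, compactly supported in $\{x\in\R^2_+\ ;\ 1<|x|<2\}$, with $\int V\cdot\zeta\,dx=1$. The fields $\rho_0^{-1}\zeta(\cdot/\rho_0)$ are bounded in $\tL^1\dB^1_{1,1}$ uniformly in $\rho_0$. By duality,
\[
C\n{u}_{X^\infty_{\infty,\infty}}\geq\Big|\rho_0^{-1}\int u(x)\cdot\zeta(x/\rho_0)\,dx\Big|\geq\frac34\eta-C\eta^2\geq\frac\eta2.
\]
This bound is independent of $\eps_1$, and $\n{u}_{X^\infty_{\infty,r}}\geq\n{u}_{X^\infty_{\infty,\infty}}$. All cases of Theorem \ref{thm:1} are now proved.
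\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.
\bibitem{BDZ} W. H. H. Banks, P. G. Drazin and M. B. Zaturska, \emph{On perturbations of Jeffery--Hamel flow}, J. Fluid Mech. \textbf{186} (1988), 559--581.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. \textbf{255} (2008), 2233--2247.
\bibitem{Che} Z.-M. Chen, \emph{$L^n$ solutions of the stationary and nonstationary Navier--Stokes equations in $\R^n$}, Pacific J. Math. \textbf{158} (1993), 293--303.
\bibitem{Die} G. Y. Diebou, \emph{Existence and regularity of steady-state solutions of the Navier--Stokes equations arising from irregular data}, preprint.
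\bibitem{Fuj} M. Fujii, \emph{Stationary Navier--Stokes equations on the half spaces in the scaling critical framework}, arXiv:2312.10882.
\bibitem{Fuj-plane} M. Fujii, \emph{Ill-posedness of the two-dimensional stationary Navier--Stokes equations on the whole plane}, Ann. PDE \textbf{10} (2024); arXiv:2304.08367.
\bibitem{Fuj-nonuniq} M. Fujii, \emph{Sharp non-uniqueness for the Navier--Stokes equations in scaling critical spaces}, arXiv:2602.19846.
\bibitem{Fuj-L2} M. Fujii, \emph{Non-unique $L^2$ solutions to the stationary Navier--Stokes equations on the whole plane}, arXiv:2608.17456.
\bibitem{GW} J. Guillod and P. Wittwer, \emph{On the stationary Navier--Stokes equations in the half-plane}, Ann. Henri Poincar\'e \textbf{17} (2016); arXiv:1506.05657.
\bibitem{HHH} P. E. Haines, R. E. Hewitt and A. L. Hazel, \emph{The Jeffery--Hamel similarity solution and its relation to flow in a diverging channel}, J. Fluid Mech. \textbf{687} (2011), 404--430.
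\bibitem{Jaw} B. Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. \textbf{40} (1977), 94--104.
\bibitem{KKS} K. Kaneko, H. Kozono and S. Shimizu, \emph{Stationary solution to the Navier--Stokes equations in the scaling invariant Besov space and its regularity}, Indiana Univ. Math. J. \textbf{68} (2019), 857--880.
\bibitem{LYZ} J. Li, Y. Yu and W. Zhu, \emph{Ill-posedness for the stationary Navier--Stokes equations in critical Besov spaces}, arXiv:2204.08295.
\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{Uniqueness of mild solutions of the Navier--Stokes system in $L^N$}, Comm. Partial Differential Equations \textbf{26} (2001), 2211--2226.
\bibitem{Tsu} H. Tsurumi, \emph{Well-posedness and ill-posedness problems of the stationary Navier--Stokes equations in scaling invariant Besov spaces}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 911--923.
\bibitem{Yon} T. Yoneda, \emph{Ill-posedness of the 3D-Navier--Stokes equations in a generalized Besov space near $BMO^{-1}$}, J. Funct. Anal. \textbf{258} (2010), 3376--3387.
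\end{thebibliography}

\end{document}
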